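\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\newcommand{\PD}{\mathrm{PD}(1)}
\title{Long cycles of random permutations with a prescribed Robinson--Schensted shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kammoun showed that a wide range of constraints on the cycles of a random permutation leave its monotone subsequences asymptotically unchanged. We prove universality in the opposite direction, under constraints of exponentially small probability. A uniform permutation of size $n$ with no increasing subsequence longer than $a\sqrt n$ has Poisson--Dirichlet cycle lengths, for every $a>0$. The same holds when the entire Robinson--Schensted shape is prescribed, provided that its limit is sufficiently smooth or belongs to a certain dense $G_\delta$ set. For every balanced shape, including the square, we prove that the cycles are macroscopic and that a local form of the Poisson--Dirichlet law holds. These results follow from a general theorem on random permutations invariant under Knuth moves.
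\end{abstract}

\section{Introduction and statement of results}

\subsection{Monotone subsequences and cycles}

Let $\Sym_n$ be the group of permutations of $[n]=\{1,\dots,n\}$. For $\sigma\in\Sym_n$, write $\ell(\sigma)$ and $\underline\ell(\sigma)$ for the maximal lengths of an increasing and of a decreasing subsequence of the word $\sigma(1)\cdots\sigma(n)$. Write $X(\sigma)$ for the list of its cycle lengths, divided by $n$ and arranged in decreasing order. This is a point of
\[
\Sigma=\Big\{x_1\ge x_2\ge\dots\ge0:\ \sum_i x_i\le1\Big\},
\]
which is compact for the product topology. The uniform case is classical.

\begin{theorem}[\cite{Kin,VS}]\label{t:classical}
If $\sigma_n$ is uniform on $\Sym_n$, then
\begin{equation}\tag{PD}\label{PD}
X(\sigma_n)\ \text{converges in distribution to the Poisson--Dirichlet law }\PD.
\end{equation}
\end{theorem}

In the same setting, $\ell(\sigma_n)$ is close to $2\sqrt n$ and has Tracy--Widom fluctuations \cite{BDJ}. Kammoun \cite{K18,K22} extended this to conjugation-invariant permutations with few cycles. Dubach \cite{Dub} then obtained the limiting Robinson--Schensted shape for all cycle types, and Guionnet and Kammoun \cite{GK} proved universality of large deviation rates. In all these works one prescribes the cycles and observes the monotone subsequences.

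Here we exchange the two roles. We allow constraints strong enough to change the permutation macroscopically. For instance, when $a<2$, the event $\{\ell(\sigma_n)\le a\sqrt n\}$ has probability exponentially small in $n$ \cite{LS,DZ}.

\begin{theorem}\label{t:lis}
Let $a>0$ and let $k_n\ge a\sqrt n$ be integers. If $\sigma_n$ is uniform on $\{\sigma\in\Sym_n:\ell(\sigma)\le k_n\}$, then \eqref{PD} holds. The same is true with $\underline\ell$ in place of $\ell$.
\end{theorem}

The proof is completed in Subsection~\ref{s:lis}.

\subsection{Prescribing the Robinson--Schensted shape}

The Robinson--Schensted correspondence associates with $\sigma\in\Sym_n$ an insertion tableau and a recording tableau of a common shape $\lambda(\sigma)$. The first row of this shape has length $\ell(\sigma)$, and its first column has length $\underline\ell(\sigma)$. There are $(\dim\lambda)^2$ permutations of shape $\lambda$, where $\dim\lambda$ counts the standard tableaux of that shape. See \cite{Ful} for background.

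Draw a diagram $\lambda$ with $n$ unit boxes in the Russian convention, and let $L_\lambda$ be its upper boundary, extended by $x\mapsto|x|$. Its \emph{profile} is
\[
f_\lambda(s)=\frac{1}{\sqrt{2n}}L_\lambda\big(s\sqrt{2n}\big).
\]
For $B>1/2$, let $\mathcal D_B$ be the set of $1$-Lipschitz functions $\omega$ such that $\omega(s)=|s|$ outside $[-B,B]$ and $\int(\omega(s)-|s|)\,ds=1/2$. It is compact for the uniform norm. A sequence of diagrams $\lambda^n$ of size $n$ is \emph{balanced} if all its profiles lie in one $\mathcal D_B$. Equivalently, its rows and columns have length $O(\sqrt n)$.

Given distinct points $x_1,\dots,x_k$, erase all other points from the cycles of $\sigma$ and rename $x_i$ as $i$. We denote the result by $\Pi(\sigma;x_1,\dots,x_k)\in\Sym_k$. This is the projection that defines virtual permutations. Let $U$ be uniform on $[n]$ and independent of $\sigma_n$, and read positions modulo $n$.

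\begin{theorem}\label{t:all}
Let $(\lambda^n)$ be any balanced sequence, and let $\sigma_n$ be uniform among the permutations of shape $\lambda^n$. Then
\begin{equation}\tag{M}\label{M}
\lim_{\varepsilon\to0}\limsup_{n\to\infty}\PP(\text{the cycle of $\sigma_n$ containing $U$ has length at most }\varepsilon n)=0.
\end{equation}
Moreover, for every $k\ge1$ and every $\pi\in\Sym_k$,
\begin{equation}\tag{LPD}\label{LPD}
\lim_{n\to\infty}\PP\big(\Pi(\sigma_n;U,U+1,\dots,U+k-1)=\pi\big)=\frac1{k!}.
\end{equation}
\end{theorem}

By \eqref{LPD} and Theorem~\ref{t:classical}, the cycles divide a typical interval of slowly growing length in Poisson--Dirichlet proportions. Theorem~\ref{t:all} applies in particular to square shapes, that is, to the extremal Erd\H os--Szekeres permutations of \cite{PR}. For the global law we impose a condition on the limiting profile.

\begin{definition}
A function $\omega\in\mathcal D_B$ is \emph{regular} if its second distributional derivative belongs to $L^p(\mathbb R)$ for some $p\in(1,\infty)$.
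\end{definition}

The Vershik--Kerov--Logan--Shepp curve is regular, and so is every smooth element of $\mathcal D_B$.

\begin{theorem}\label{t:shape}
Let $(\lambda^n)$ be a balanced sequence whose profiles converge uniformly to a regular function. If $\sigma_n$ is uniform among the permutations of shape $\lambda^n$, then \eqref{PD} holds.
\end{theorem}

No assumption is made on the speed of convergence or on the fine structure of $\lambda^n$. Theorems~\ref{t:all} and~\ref{t:shape} are proved in Subsection~\ref{s:shape}. All our statements remain valid, with the same proofs, when $n$ runs through a subsequence.

\begin{corollary}\label{c:generic}
For every $B>1/2$ there is a dense $G_\delta$ subset $\mathcal G_B$ of $\mathcal D_B$ with the following property. If $f_{\lambda^n}\in\mathcal D_B$ converges to an element of $\mathcal G_B$, then a uniform permutation of shape $\lambda^n$ satisfies \eqref{PD}.
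\end{corollary}

\begin{proof}
We first check that smooth functions are dense in $\mathcal D_B$. Replace $\omega(s)$ by $t\omega(s/t)$ with $t<1$ close to $1$, and convolve with a very narrow even mollifier. The area above $|s|$ is now slightly below $1/2$. Restore it by a convex combination with a fixed smooth $1$-Lipschitz function, equal to $|s|$ outside $[-B,B]$ and of area greater than $1/2$. Such a function exists because $B>1/2$.

Fix a metric for weak convergence on $\Sigma$. Let $O_j$ be the set of $\omega\in\mathcal D_B$ with a neighbourhood $N$ such that every sufficiently large shape with profile in $N$ gives a law of $X$ within $1/j$ of $\PD$. This set is open, and it contains all regular functions by Theorem~\ref{t:shape}. By Baire's theorem we may take $\mathcal G_B=\bigcap_jO_j$.
\end{proof}

Bayes' formula takes us back to conjugation-invariant permutations. For weights depending on the long cycles, it gives large deviation probabilities up to a factor $1+o(1)$.

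\begin{corollary}
Let $F:\Sigma\to[0,\infty)$ be bounded, measurable and $\PD$-almost everywhere continuous, with positive mean under $\PD$. Let $\PP(\rho_n=\sigma)$ be proportional to $F(X(\sigma))$. For $k_n$ as in Theorem~\ref{t:lis} and $\lambda^n$ as in Theorem~\ref{t:shape},
\[
\PP(\ell(\rho_n)\le k_n)\sim\frac{|\{\sigma\in\Sym_n:\ell(\sigma)\le k_n\}|}{n!},
\qquad
\PP(\lambda(\rho_n)=\lambda^n)\sim\frac{(\dim\lambda^n)^2}{n!}.
\]
\end{corollary}

\begin{proof}
If $\sigma$ is uniform and $A\subset\Sym_n$ is nonempty, then
\[
\frac{\PP(\rho_n\in A)}{\PP(\sigma\in A)}=\frac{\EE[F(X(\sigma))\mid\sigma\in A]}{\EE[F(X(\sigma))]}.
\]
For the sets in question, both expectations tend to the mean of $F$ under $\PD$.
\end{proof}

\subsection{Knuth-invariant permutations}

If three consecutive letters of a permutation are not monotone, then the smallest and the largest of them are adjacent. Exchanging these two letters is a \emph{Knuth move}. Two permutations are related by a sequence of Knuth moves exactly when they have the same insertion tableau \cite{Knu}. The preceding theorems come from the following one.

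\begin{theorem}\label{t:main}
Let $\sigma_n\in\Sym_n$ be random permutations satisfying the following two conditions.
\begin{itemize}
\item Whenever $\sigma$ and $\sigma'$ differ by a Knuth move,
\begin{equation}\tag{H1}\label{H1}
\PP(\sigma_n=\sigma)=\PP(\sigma_n=\sigma').
\end{equation}
\item There is a constant $C$ such that, for all $n$ and all $\sigma\in\Sym_n$,
\begin{equation}\tag{H2}\label{H2}
\PP(\sigma_n=\sigma)\le e^{Cn}/n!.
\end{equation}
\end{itemize}
Then \eqref{M} and \eqref{LPD} hold. Suppose in addition that for every $\delta>0$ there is $\eta>0$ such that, for large $n$ and all $S\subset[n]$ with $\delta n\le|S|\le(1-\delta)n$,
\begin{equation}\tag{H3}\label{H3}
\PP\big(|\sigma_n(S)\setminus S|\le\eta n\big)\le e^{-\eta n}.
\end{equation}
Then \eqref{PD} holds.
\end{theorem}

The conclusion persists inside all but an exponentially unlikely set of Knuth classes.

\begin{corollary}
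Assume \eqref{H1}--\eqref{H3}, and let $P_n$ be the insertion tableau of $\sigma_n$. For every continuous $F:\Sigma\to\mathbb R$ and every $\varepsilon>0$ there is $c>0$ such that, for large $n$,
\[
\PP\Big(\Big|\EE[F(X(\sigma_n))\mid P_n]-\int F\,d\PD\Big|>\varepsilon\Big)\le e^{-cn}.
\]
\end{corollary}

\begin{proof}
Otherwise a deviation of one fixed sign has probability $e^{-o(n)}$ along a subsequence. Conditioning on this event preserves the three hypotheses, up to a change of constants. This contradicts Theorem~\ref{t:main}.
\end{proof}

\section{Further discussion}

The closest earlier work on cycles under a prescribed shape is combinatorial. Goel and Rubinstein-Salzedo \cite{GR} and Du~Preez et al.\ \cite{DP} ask which pairs of a shape and a cycle type can occur. Erickson \cite{Eri} computes $\PP(\sigma(i)=j)$ for hooks, two-row shapes and rectangles, and applies this to fixed points. We are not aware of an earlier limit theorem for long cycles in this setting. Cycles have been studied in other models defined through the order of the letters, such as Mallows permutations \cite{GP} and standardized random words \cite{Gue}.

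The principle that invariance under splitting and merging of cycles should force a Poisson--Dirichlet law is well known; see \cite{DMZZ,Sch}. Local resampling and induced permutations also appear in recent work on the interchange process \cite{Int}. The idea that short cycles are incompatible with a positive rate of splitting is used for that process in \cite{KMU,Pou}. Our use of entropy increments follows Tao's approach to the regularity lemma \cite{Tao}.

A Knuth move only exchanges two neighbouring letters. The main task is therefore to show that neighbours occupy independent locations along the cycles. Hypothesis \eqref{H2} bounds their dependence by a constant. A bounded number of local moves produces many nearly independent ways of cutting $[n]$ into long arcs of cycles, and all of them must share this single constant. Hence the dependence vanishes.

We have not proved \eqref{PD} for every balanced shape. Regularity is used only to check \eqref{H3}, through Lemma~\ref{l:dim}, and that lemma does not cover profiles with corners. In particular, for the square we obtain only Theorem~\ref{t:all}.

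\begin{conjecture}
A uniform permutation of shape $\lambda^n$ satisfies \eqref{PD} for every balanced sequence $(\lambda^n)$.
\end{conjecture}

\section{Proof of results}

In Subsections~\ref{s:macro} and~\ref{s:main} we assume \eqref{H1} and \eqref{H2}, and write $\sigma=\sigma_n$. An event holds \emph{with high probability} if its probability tends to $1$. All other parameters are fixed before $n\to\infty$.

\subsection{Proof that the cycles are macroscopic}\label{s:macro}

A \emph{colouring} is a map $c$ from $[n]$ to a finite set. A \emph{crossing} of $c$ is a point $x$ with $c(\sigma(x))\ne c(x)$. Given a window length $R\ge2$, put
\[
\underline c=(c(U),\dots,c(U+R-1)),
\]
and let $W\in\Sym_R$ be the relative order of $\sigma(U),\dots,\sigma(U+R-1)$. Entropy $H$ and mutual information $I$ always refer to the randomness of $U$ alone, with all permutations and colourings held fixed. We abbreviate $H(c(U))$ to $H(c)$, and similarly for conditional entropies. Logarithms are natural, and $h(t)=-t\log t-(1-t)\log(1-t)$.

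\begin{lemma}\label{l:entropy}
Put $C_R=R(C+1)+\log R!$. For every $m$ there is $\eta>0$ such that, with high probability, every colouring with values in $[m]$ and at most $\eta n$ crossings satisfies
\[
R\,H(c)-H(\underline c\mid W)\le C_R.
\]
\end{lemma}

\begin{proof}
There are at most $e^{nv/R+o(n)}$ colourings with $H(\underline c)\le v$, uniformly in $v$. Indeed, up to an error $O(R/n)$, the law of $\underline c$ is the average of $R$ empirical laws of disjoint windows, one for each offset. By concavity, one of these has entropy at most $v+o(1)$. The usual bound on multinomial coefficients gives the count, since there are only polynomially many empirical laws.

Fix the sizes of the colour classes, and let $v_0$ be the resulting value of $H(c)$. Under the uniform law on $\Sym_n$, the colouring $c\circ\sigma$ is uniform among $e^{nv_0+o(n)}$ colourings. For small $\eta$, at most $e^{n/2}$ of them differ from $c$ in at most $\eta n$ places. By \eqref{H2}, the expected number of colourings with these sizes, with at most $\eta n$ crossings and with $H(\underline c)\le R(v_0-C-1)$ is at most
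\[
e^{n(v_0-C-1)}\,e^{Cn}\,e^{n/2-nv_0+o(n)}=e^{-n/2+o(n)}.
\]
Sum over the possible sizes and use $H(\underline c\mid W)\ge H(\underline c)-\log R!$.
\end{proof}

We apply this to colourings by arcs. Write down the cycles of a permutation $\pi$ one after another in decreasing order of length, using a fixed rule for ties and starting points. Cut this list into $M$ consecutive segments whose sizes differ by at most one. Let $c_\pi(x)\in[M]$ be the index of the segment containing $x$. Then
\begin{equation}\label{e:arcs}
|\{x:c_\pi(\pi(x))\ne c_\pi(x)\}|\le2M.
\end{equation}
At most $R^2M^{R-1}$ words of $[M]^R$ have a repeated letter. If a proportion $q$ of the windows have a repeated colour, it follows that
\[
H(\underline{c_\sigma})\le\log2+R\log M-q\log(M/R^2).
\]
For $M>R^2$, Lemma~\ref{l:entropy} therefore gives
\begin{equation}\label{e:repeat}
\limsup_{n\to\infty}\PP(\underline{c_\sigma}\text{ has a repeated colour})\le\frac{C_R+\log2}{\log(M/R^2)}.
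\end{equation}

We now describe the local moves. Divide $[n]$ into $\lfloor n/b\rfloor$ consecutive \emph{blocks} of length $b$ and a remainder. For a block $J$, let $\mathcal T_J$ be the set of permutations $\tau$ supported in $J$ such that the words of $\sigma\tau$ and $\sigma$ on $J$ are related by Knuth moves. To \emph{resample} $J$ is to replace $\sigma$ by $\sigma\tau$, with $\tau$ uniform in $\mathcal T_J$. This preserves the law of $\sigma$ by \eqref{H1}, and it does not change $\mathcal T_{J'}$ for any other block $J'$.

Call a bond $(x,x+1)$ \emph{free} if it lies in a block $J$ and there is $\tau\in\mathcal T_J$ with $\tau\circ(x\ \,x+1)\in\mathcal T_J$.

\begin{lemma}\label{l:free}
Let $\gamma>0$. If $b$ is large enough, then with high probability at most $\gamma n$ bonds are not free.
\end{lemma}

\begin{proof}
Let $\mu$ be the shape of the word on a block. Its Knuth class contains both the row word and the column word of its insertion tableau \cite[Chapter~2]{Ful}. The smallest letter has position $\mu'_1$ in the column word and position $b-\mu_1+1$ in the row word. Along a sequence of Knuth moves joining these words, it crosses every bond between the two positions. Thus at most $\mu_1+\mu'_1$ bonds inside the block are not free.

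Under the uniform law the patterns on the blocks are independent. Each satisfies $\mu_1+\mu'_1>\gamma b/4$ with probability at most $p_b=2^{b+1}/\lceil\gamma b/8\rceil!$. The probability that this happens for more than a proportion $\gamma/4$ of the blocks is at most $(2p_b^{\gamma/4})^{\lfloor n/b\rfloor}$. For large $b$ this is eventually below $e^{-(C+1)n}$. By \eqref{H2}, with high probability at most $\gamma n/2+n/b+b$ bonds are not free.
\end{proof}

A block $J$ is \emph{$\varepsilon$-recurrent} if $\sigma^j(x)=y$ for some $x,y\in J$ and $1\le j\le\varepsilon n$. It is \emph{properly} $\varepsilon$-recurrent if one can take $x\neq y$.

\begin{lemma}\label{l:return}
Property \eqref{M} holds. Moreover, for every $b$, the expected proportion of $\varepsilon$-recurrent blocks tends to $0$ as $n\to\infty$ and then $\varepsilon\to0$.
\end{lemma}

\begin{proof}
By \eqref{e:arcs}, at most $2M\varepsilon n$ points change colour under $c_\sigma$ during their first $\varepsilon n$ iterates. A properly recurrent block contains either such a point or a repeated colour. Apply \eqref{e:repeat} with $R=b$, and let $n\to\infty$, $\varepsilon\to0$ and $M\to\infty$ in this order. This proves the second assertion for properly recurrent blocks.

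Suppose that $x\in J$ lies on a cycle of length at most $\varepsilon n$ and that $(x,x+1)$ is free. We claim that $J$ is properly $\varepsilon$-recurrent for some $\sigma\tau$ with $\tau\in\mathcal T_J$. If the cycle contains another point of $J$, take $\tau=\mathrm{id}$. Otherwise, freeness provides $\tau\in\mathcal T_J$ with $\tau(x)\ne x$. The $\sigma\tau$-orbit of $\tau^{-1}(x)$ goes to $\sigma(x)$ and then follows the old cycle until it reaches $x$, which proves the claim.

Resampling selects each $\tau$ with probability at least $1/b!$ and preserves the law of $\sigma$. Hence the probability that $J$ contains such an $x$ is at most $b!$ times the probability that $J$ is properly $\varepsilon$-recurrent. With $b$ chosen by Lemma~\ref{l:free}, the left side of \eqref{M} is at most $\gamma$. Since $\gamma$ is arbitrary, \eqref{M} follows.

Finally, an $\varepsilon$-recurrent block is properly $\varepsilon$-recurrent or meets a cycle of length at most $\varepsilon n$. This gives the second assertion.
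\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{s:main}

Put $\langle f,g\rangle=\frac1n\sum_xf(x)g(x)$ and $\|f\|^2=\langle f,f\rangle$. The \emph{defect} of $f:[n]\to\mathbb R$ is
\[
d(f)=\frac1n\sum_x\big(|f(\sigma(x))-f(x)|+|f(x+1)-f(x)|\big).
\]
Given $b$ and $K$, obtain $\sigma'$ from $\sigma$ by resampling each block independently with probability $K/n$. Then $\sigma'$ has the same law as $\sigma$, and the expected number of points where they differ is at most $K$. The next lemma shows that a function can correlate with the arcs of $\sigma'$ only if it correlates with a function of small defect.

\begin{lemma}\label{l:average}
Fix $M$ and $\beta>0$. There are $b$ and $K$ such that, for large $n$, the permutation $\sigma$ has the following property with probability at least $1-\beta$. For every $\varphi:[n]\to[-1,1]$ there is $\psi:[n]\to[-1,1]$ with $d(\psi)\le\beta$ and
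\begin{equation}\label{e:average}
\EE\Big[\,\big|\langle\varphi,\one_{\{c_{\sigma'}=i\}}\rangle\big|\ \Big|\ \sigma\Big]\le\beta+|\langle\varphi,\psi\rangle|^{1/2}
\qquad\text{for all }i\in[M].
\end{equation}
\end{lemma}

\begin{proof}
Until the last paragraph, expectations are conditional on $\sigma$. For $\varepsilon>0$ to be chosen, set
\[
z=1-\frac1{\varepsilon n},\qquad
G_\pi=(1-z)\sum_{j\ge0}z^j\,\varphi\circ\pi^j,\qquad
\psi=\EE\,G_{\sigma'}.
\]
We have $G_\pi-zG_\pi\circ\pi=(1-z)\varphi$. Together with $\langle G_\pi\circ\pi,G_\pi\rangle\le\|G_\pi\|^2$, this gives
\begin{equation}\label{e:resolvent}
\|G_\pi\|^2\le\langle\varphi,G_\pi\rangle,
\qquad |G_\pi-G_\pi\circ\pi|\le2(1-z).
\end{equation}
If $A$ is a colour class of $c_\pi$, then \eqref{e:arcs} gives $|\langle\varphi\circ\pi^j-\varphi,\one_A\rangle|\le2Mj/n$. Averaging over $j$ yields
\[
|\langle\varphi,\one_A\rangle|\le2M\varepsilon+\|G_\pi\|.
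\]
By \eqref{e:resolvent} and Jensen's inequality, \eqref{e:average} holds once $2M\varepsilon\le\beta$.

It remains to bound $d(\psi)$. For a block $J$, write $\sigma'=\sigma^J\tau_J$, where $\sigma^J$ is obtained by omitting the resampling of $J$. Given $\sigma$, the two factors are independent. For $y\in\sigma(J)$, let $T_y$ be the first $j\ge0$ with $(\sigma^J)^j(y)\in J$, and put
\[
\zeta_J=\EE\max_{y\in\sigma(J)}z^{T_y}.
\]
The orbits of $y$ under $\sigma'$ and $\sigma^J$ agree up to time $T_y$, so
\[
|G_{\sigma'}(y)-G_{\sigma^J}(y)|\le2z^{T_y}\one_{\{\tau_J\ne\mathrm{id}\}}.
\]
Let $\psi_J=\EE\,G_{\sigma^J}$. For $x\in J$, the point $\sigma'(x)=\sigma\tau_J(x)$ lies in $\sigma(J)$ and is independent of $\sigma^J$. Consequently both $\EE\,G_{\sigma'}(\sigma'(x))$ and $\EE\,\psi(\sigma'(x))$ are within $2K\zeta_J/n$ of $\EE\,\psi_J(\sigma'(x))$. By \eqref{e:resolvent},
\[
|\psi(x)-\EE\,\psi(\sigma'(x))|\le2(1-z)+4K\zeta_J/n.
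\]
For $x$ in the remainder, the same bound holds without the last term. Let $\bar\zeta$ be the average of the $\zeta_J$. Since $\sigma'$ is a permutation,
\[
\EE\|\psi-\psi\circ\sigma'\|^2=2\langle\psi,\psi-\EE\,\psi\circ\sigma'\rangle\le\frac4{\varepsilon n}+\frac{8K\bar\zeta}{n}.
\]
Each $\tau\in\mathcal T_J$ has probability at least $K/(n\,b!)$. Thus
\begin{equation}\label{e:energy}
\frac1n\sum_J\sum_{x\in J}\sum_{\tau\in\mathcal T_J}\big(\psi(x)-\psi(\sigma\tau(x))\big)^2\le\kappa,
\qquad\kappa:=b!\Big(\frac4{\varepsilon K}+8\bar\zeta\Big).
\end{equation}
The terms $\tau=\mathrm{id}$ control the first part of $d(\psi)$. If $(x,x+1)$ is free, there are $\tau,\tau'\in\mathcal T_J$ with $\tau(x)=\tau'(x+1)$, and then
\[
|\psi(x)-\psi(x+1)|\le|\psi(x)-\psi(\sigma\tau(x))|+|\psi(x+1)-\psi(\sigma\tau'(x+1))|.
\]
Let $q$ be the proportion of bonds that are not free. By \eqref{e:energy} and the Cauchy--Schwarz inequality,
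\[
d(\psi)\le3\sqrt\kappa+2q+2b/n.
\]
This bound does not depend on $\varphi$.

We now average over $\sigma$. The permutation $\sigma^J$ has the law of $\sigma$ and agrees with it on $J$. Hence
\[
\EE\,\zeta_J\le\PP(J\text{ is $\sqrt\varepsilon$-recurrent})+z^{\sqrt\varepsilon n-1}.
\]
By Lemma~\ref{l:return}, $\limsup_n\EE\,\bar\zeta\to0$ as $\varepsilon\to0$. Choose $b$ by Lemma~\ref{l:free} so that $q\le\beta/4$ with high probability. Then choose $\varepsilon$ small and finally $K$ large. Markov's inequality completes the proof.
\end{proof}

Fix $R$ and $M$. Let $\mathcal E$ be the set of laws on $\Sym_R\times[M]^R$ that are invariant under permuting the $R$ colour coordinates, the first component being left unchanged. When \eqref{H3} is assumed, let $\mathcal E$ instead be the smaller set of products of a law on $\Sym_R$ with the uniform law on $[M]^R$. Let $e(\sigma)$ be the total variation distance from the law of $(W,\underline{c_\sigma})$, given $\sigma$, to $\mathcal E$.

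\begin{proposition}\label{p:exchange}
In both cases, $\EE\,e(\sigma)\to0$.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of constants.} Fix an integer $r\ge1$ and $\theta\in(0,1)$. Put $h_0=C_2+1$ and $N=e^{h_0/\theta}$. Choose $\gamma>0$ with $N(\gamma+\sqrt{3\gamma})\le\theta$, and an integer $L>h_0/\gamma$. Next choose $\eta\in(0,1)$ so small that:
\begin{itemize}
\item Lemma~\ref{l:entropy}, for window lengths $2$ and $R$, applies to colourings with $2^LM^r$ colours and at most $2L\eta n$ crossings;
\item $h(t)+tL\log2\le1$ for $0\le t\le L\eta$;
\item $RL\eta\le\theta$.
\end{itemize}
Apply Lemma~\ref{l:average} with $\beta=\gamma\eta\le\theta$. We work on the event that the conclusions of both lemmas hold. It depends only on $\sigma$ and has probability at least $1-\theta-o(1)$.

\smallskip
\emph{Step 2: recording the sets of small defect.} Begin with a constant colouring $Z$. As long as some $S\subset[n]$ satisfies $d(\one_S)\le\eta$ and $H(\one_S\mid Z)>\gamma$, replace $Z$ by $(Z,\one_S)$. During the first $L$ steps, $Z$ has at most $2^L$ colours and at most $L\eta n$ crossings, and it changes across at most $L\eta n$ bonds. Fano's inequality gives $H(Z(U+1)\mid Z(U))\le1$. Lemma~\ref{l:entropy} with window length $2$ then gives
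\begin{equation}\label{e:HZ}
H(Z)\le h_0.
\end{equation}
Each step increases $H(Z)$ by more than $\gamma$, so the procedure stops after fewer than $L$ steps.

Under \eqref{H3} we may decrease $\eta$ in Step~1 so that $Z$ is constant with high probability. Indeed, $H(\one_S)>\gamma$ forces $|S|/n\in[\delta,1-\delta]$ for some $\delta=\delta(\gamma)>0$. At most $2e^{nh(\eta)}$ sets have an indicator changing across at most $\eta n$ bonds. For small $\eta$, a union bound in \eqref{H3} excludes all of them.

Suppose that $|\varphi|\le1$ and that $\varphi$ has sum zero on each colour class of $Z$. If $d(\one_S)\le\eta$, the inequality $2t(1-t)\le h(t)$ gives
\[
|\langle\varphi,\one_S\rangle|\le H(\one_S\mid Z)\le\gamma.
\]
Let $\psi$ be given by Lemma~\ref{l:average}. We have
\[
\psi=-1+\int_{-1}^1\one_{\{\psi>u\}}\,du,
\qquad \int_{-1}^1d(\one_{\{\psi>u\}})\,du=d(\psi)\le\beta.
\]
The levels $u$ with defect greater than $\eta$ have measure at most $\beta/\eta=\gamma$. Thus $|\langle\varphi,\psi\rangle|\le3\gamma$, and
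\begin{equation}\label{e:mixed}
\EE\Big[\,\big|\langle\varphi,\one_{\{c_{\sigma'}=i\}}\rangle\big|\ \Big|\ \sigma\Big]\le\theta/N.
\end{equation}

\smallskip
\emph{Step 3: nearly independent colourings.} Let $\sigma^{(1)},\dots,\sigma^{(r)}$ be copies of $\sigma'$ that are independent given $\sigma$, and put $c_j=c_{\sigma^{(j)}}$. Let $E$ be the set where $(c_1,\dots,c_{j-1})$ takes a prescribed value, and let $A$ be the set where $c_j$ takes a prescribed value. For a colour $v$ of $Z$, let $p_v$ be its frequency and $\nu_v$ the uniform law on its class. Put
\[
\varphi_v=\one_{\{Z=v\}}\big(\one_E-\nu_v(E)\big).
\]
This function has sum zero on each class of $Z$ and is independent of $\sigma^{(j)}$ given $\sigma$. So \eqref{e:mixed} applies to it.

At most $N$ colours have $p_v\ge1/N$. The others have total frequency at most $\theta$, by \eqref{e:HZ} and Markov's inequality for $-\log p_{Z(U)}$. Therefore
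\[
\EE\Big[\sum_vp_v\,|\nu_v(E\cap A)-\nu_v(E)\nu_v(A)|\ \Big|\ \sigma\Big]\le2\theta.
\]
There are at most $M^r$ choices of the prescribed values. Mutual information on a fixed finite alphabet is uniformly continuous and vanishes on product laws. It follows that
\begin{equation}\label{e:info}
\EE\big[I(c_j;c_1,\dots,c_{j-1}\mid Z)\ \big|\ \sigma\big]\le\iota(\theta),
\end{equation}
where the function $\iota$ depends only on $M$ and $r$, and $\iota(\theta)\to0$ as $\theta\to0$.

\smallskip
\emph{Step 4: sharing the entropy bound.} Each $\sigma^{(j)}$ differs from $\sigma$ at a number of points whose mean is at most $K$. By \eqref{e:arcs}, the colouring $(Z,c_1,\dots,c_r)$ has at most $2L\eta n$ crossings, outside an event of probability $o(1)$. Apply Lemma~\ref{l:entropy} to it. Using $H(\underline Z\mid W)\le RH(Z)$ and subadditivity, we obtain
\[
R\,H(c_1,\dots,c_r\mid Z)-\sum_{j=1}^rH(\underline{c_j}\mid\underline Z,W)\le C_R.
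\]
With $D_j=R\,H(c_j\mid Z)-H(\underline{c_j}\mid\underline Z,W)$, this reads
\begin{equation}\label{e:share}
\sum_{j=1}^rD_j\le C_R+R\sum_{j=1}^rI(c_j;c_1,\dots,c_{j-1}\mid Z).
\end{equation}

The quantity $D_j$ is the relative entropy of the law of $(W,\underline Z,\underline{c_j})$ with respect to the following law. First sample $(W,\underline Z)$. Then sample the $R$ colours independently, each from the law of $c_j$ given the corresponding value of $Z$. Now $\underline Z$ is constant except with probability at most $RL\eta\le\theta$. So the marginal of this reference law on $\Sym_R\times[M]^R$ is within $\theta+o(1)$ of $\mathcal E$. This also holds in the case of \eqref{H3}, where $Z$ is constant and $c_j(U)$ is asymptotically uniform.

Computing $W$ from $\sigma^{(j)}$ instead of $\sigma$ changes an expected proportion $O(1/n)$ of the windows. Pinsker's inequality thus bounds $e(\sigma^{(j)})$ by $\sqrt{D_j/2}+\theta$, up to an error of mean $o(1)$. Each $\sigma^{(j)}$ has the law of $\sigma$. Average over $j$, use \eqref{e:info} and \eqref{e:share}, and add the probability of the discarded events. We get
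\[
\limsup_{n\to\infty}\EE\,e(\sigma)\le\Big(\frac{C_R}{2r}+\frac{R\,\iota(\theta)}2\Big)^{1/2}+2\theta.
\]
Let $\theta\to0$ and then $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Property \eqref{M} is part of Lemma~\ref{l:return}.

Call a colour of $c_\sigma$ \emph{pure} if its class lies in a single cycle; the class is then an arc of that cycle. There are at most $1/\varepsilon$ cycles longer than $\varepsilon n$, and they come first in the list defining $c_\sigma$. By \eqref{M}, the expected proportion of impure colours therefore tends to $0$ as $n\to\infty$ and then $M\to\infty$. By \eqref{e:repeat}, in the same limit the colours in $\underline{c_\sigma}$ are distinct and pure with probability tending to $1$.

For fixed $\sigma$, the permutation induced on points with distinct pure colours depends only on those colours. Permuting the colours conjugates the induced permutation. Pass to a subsequence along which all the limits
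\[
g_w(\pi)=\lim_n\PP\big(W=w,\ \Pi(\sigma;U,\dots,U+R-1)=\pi\big),\qquad w,\pi\in\Sym_R,
\]
exist. Proposition~\ref{p:exchange}, followed by $M\to\infty$, shows that each $g_w$ is invariant under conjugation.

Suppose that $w$ is not monotone. Some Knuth move changes $w$ to $ws$, where $s$ is an adjacent transposition. The corresponding move on $\sigma$ exchanges the successors of two marked points, so it changes the induced permutation from $\pi$ to $\pi s$. Windows that wrap around $n$ are negligible, so \eqref{H1} gives $g_w(\pi)=g_{ws}(\pi s)$. By conjugation invariance,
\[
g_w(\pi)=g_{ws}(\pi t)\qquad\text{for every transposition }t.
\]
Hence $g_w(\pi)=g_w(\pi tt')$ for all transpositions $t,t'$. Thus $g_w(\pi)$ depends only on the sign of $\pi$.

A uniform element of $\Sym_R$ with prescribed sign induces an almost uniform permutation on $[k]$. To see this, rebuild it by inserting $k+1,\dots,R$ into the cycles. Of the $j$ ways to insert $j$, one preserves the sign and $j-1$ reverse it. Each element of $\Sym_k$ therefore has probability
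\[
\frac1{k!}\Big(1\pm\prod_{j=k+1}^R\frac{j-2}{j}\Big)=\frac1{k!}\Big(1\pm\frac{k(k-1)}{R(R-1)}\Big).
\]
It remains to discard monotone $w$. A monotone block has no free bond, so a monotone window has at most $2b$ free bonds. Lemma~\ref{l:free} and Markov's inequality show that $\limsup_n\PP(W\text{ is monotone})\to0$ as $R\to\infty$. Letting $R\to\infty$ proves \eqref{LPD}.

Now assume \eqref{H3}, and let $U_1,\dots,U_k$ be uniform on $[n]$, independent of each other and of $\sigma$. By Proposition~\ref{p:exchange}, given $\sigma$, their colours have asymptotically the same law as the colours of $U,\dots,U+k-1$. Letting $M\to\infty$ and using \eqref{LPD}, we find that $\Pi(\sigma;U_1,\dots,U_k)$ converges to the uniform law on $\Sym_k$.

For $m\ge2$, put $p_m(x)=\sum_ix_i^m$. The expectation of $\prod_jp_{m_j}(X(\sigma))$ is the probability that, among groups of $m_1,m_2,\dots$ independent uniform points, each group lies in a single cycle. It therefore has the same limit as for a uniform permutation. The functions $p_m$ are continuous on $\Sigma$ and separate its points. The Stone--Weierstrass theorem and Theorem~\ref{t:classical} now give \eqref{PD}.
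\end{proof}

\subsection{Proof of the results for a prescribed shape}\label{s:shape}

\begin{proof}[Proof of Theorem~\ref{t:all}]
Knuth moves preserve the shape, which gives \eqref{H1}. If $f_\lambda\in\mathcal D_B$, then all hook lengths of $\lambda$ are at most $4B\sqrt n$. The hook length formula gives
\begin{equation}\label{e:balanced}
\frac{(\dim\lambda)^2}{n!}\ge\frac{n!}{(16B^2n)^n}\ge(16eB^2)^{-n}.
\end{equation}
This is \eqref{H2}, so Theorem~\ref{t:main} applies.
\end{proof}

For diagrams $\lambda,\mu$ of size $n$, put
\[
\Delta(\lambda,\mu)=\max_k\Big|\sum_{i\le k}(\lambda_i-\mu_i)\Big|.
\]
We use two known facts. The first is deduced from Greene's theorem in \cite{K18}: for every permutation $\sigma$ and every transposition $t$,
\begin{equation}\label{e:greene}
\Delta(\lambda(\sigma),\lambda(\sigma t))\le2.
\end{equation}
The second is the asymptotic hook formula \cite{LS,VK}; see also \cite[Chapter~1]{Rom}. Uniformly over all diagrams $\mu$ of size $n$,
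\begin{equation}\label{e:hook}
\frac{(\dim\mu)^2}{n!}=\exp\big(-n-2n\,\mathcal I(f_\mu)+o(n)\big),
\end{equation}
where
\[
\mathcal I(f)=\iint_{t<s}\log\big(2(s-t)\big)\,(1+f'(t))(1-f'(s))\,ds\,dt.
\]

\begin{lemma}\label{l:dim}
Under the assumptions of Theorem~\ref{t:shape}, there is $A\ge0$ such that, uniformly over diagrams $\mu$ of size $n$,
\[
(\dim\mu)^2\le(\dim\lambda^n)^2\exp\big(A\,\Delta(\lambda^n,\mu)+o(n)\big).
\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda^n$, and let $\omega\in\mathcal D_B$ be the limiting profile. Put
\[
V(x)=\int\log\big(2|x-y|\big)\,\omega''(y)\,dy.
\]
Expanding $\mathcal I$ and integrating by parts gives, for compactly supported Lipschitz $g$,
\[
\mathcal I(\omega+g)=\mathcal I(\omega)+\int gV+\frac14\iint\Big(\frac{g(s)-g(t)}{s-t}\Big)^2ds\,dt.
\]
The last term is nonnegative. For $g=f_\lambda-\omega$ it tends to $0$ by dominated convergence, since $g$ is $2$-Lipschitz, is supported in $[-B,B]$ and tends uniformly to $0$. Hence, uniformly in $\mu$,
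\begin{equation}\label{e:tangent}
\mathcal I(f_\mu)-\mathcal I(f_\lambda)\ge\int(f_\mu-f_\lambda)V-o(1).
\end{equation}

Let $\Phi(x)=\int_{-\infty}^x(f_\mu-f_\lambda)$. We claim that
\begin{equation}\label{e:primitive}
|\Phi(x)|\le\frac{\Delta(\lambda,\mu)}{2n}.
\end{equation}
Let $N_\mu(j)$ be the number of boxes of $\mu$ with content at least $j$. Then
\[
N_\mu(j)+\sum_{i\ge1}(1-i-j)_+=\sum_{i\ge1}(\mu_i+1-i-j)_+=\max_{k\ge0}\sum_{i\le k}(\mu_i+1-i-j).
\]
Thus $|N_\mu(j)-N_\lambda(j)|\le\Delta(\lambda,\mu)$. The area of a diagram on the side of larger contents of a vertical line is a convex combination of these counts, with weights depending only on the line. Both diagrams have area $n$, and rescaling divides areas by $2n$. This proves \eqref{e:primitive}.

The derivative $V'$ is a multiple of the Hilbert transform of $\omega''$. By the theorem of M.~Riesz it belongs to $L^p$, so $V$ is locally absolutely continuous. Also $xV'(x)\to2$ as $|x|\to\infty$. Choose $B'\ge B$ so that $V$ decreases on $(-\infty,-B']$ and increases on $[B',\infty)$. Let $\widetilde V$ be the continuous function equal to $V$ on $[-B',B']$ and constant on each of these half-lines. On the half-lines, $V\ge\widetilde V$ and $f_\mu\ge f_\lambda$. Therefore
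\[
\int(f_\mu-f_\lambda)V\ge\int(f_\mu-f_\lambda)\widetilde V=-\int_{-B'}^{B'}\Phi V'\ge-\frac{\Delta(\lambda,\mu)}{2n}\int_{-B'}^{B'}|V'|.
\]
Together with \eqref{e:hook} and \eqref{e:tangent}, this proves the lemma with $A=\int_{-B'}^{B'}|V'|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:shape}]
Only \eqref{H3} remains to be checked. Fix $\delta\in(0,1/2)$ and a set $S$ of size $m\in[\delta n,(1-\delta)n]$. Put $\eta=\delta e^{-A-1}/8$ and $q=\lfloor\eta n\rfloor$. For $0\le t\le q$, let $E_t$ be the set of permutations of shape $\lambda^n$ with $|\sigma(S)\setminus S|=t$.

Multiply $\sigma\in E_t$ on the right by $q$ disjoint transpositions $(x\ y)$ with $x,\sigma(x)\in S$ and $y,\sigma(y)\notin S$. The number of choices is
\[
\binom{m-t}q\binom{n-m-t}q\,q!\ \ge\ \Big(\frac{\delta}{2\eta}\Big)^{2q}q!.
\]
The resulting permutation sends $t+q$ points out of $S$ and $t+q$ points into $S$, and the transposed points are among these. It therefore arises in at most $\binom{t+q}q^2q!\le16^qq!$ ways. By \eqref{e:greene}, its shape $\mu$ satisfies $\Delta(\lambda^n,\mu)\le2q$. There are $e^{o(n)}$ diagrams of size $n$, so Lemma~\ref{l:dim} gives
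\[
|E_t|\Big(\frac\delta{8\eta}\Big)^{2q}\le(\dim\lambda^n)^2e^{2Aq+o(n)}.
\]
Thus $\PP(\sigma_n\in E_t)\le e^{-2q+o(n)}$, uniformly in $S$ and $t$. Summing over $t\le q$ proves \eqref{H3}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:lis}}\label{s:lis}

Write $k=k_n$. Let $u_j$ be the number of $\pi\in\Sym_j$ with $\ell(\pi)\le k$, with $u_0=1$. By reversal, the count is the same for $\underline\ell$, and the argument below covers both cases. Hypothesis \eqref{H1} holds because the constraint depends only on the shape.

For large $j\le n$, apply \eqref{e:balanced} to the diagram of size $j$ whose rows, except possibly the last, have length $\lfloor a\sqrt j\rfloor$. This gives $u_j\ge e^{-Cj}j!$, with $C$ depending only on $a$. The case $j=n$ is \eqref{H2}.

Rains \cite{Rai} proved that
\[
u_j=\int_{\mathrm U(k)}|\operatorname{Tr}g|^{2j}\,dg,
\]
where $dg$ is the Haar probability measure on the unitary group. By the Cauchy--Schwarz inequality, the ratios $r_j=u_{j+1}/u_j$ are nondecreasing. Deleting the largest letter shows that $r_j\le j+1$. Since $r_j\ge u_j^{1/j}$, there is $c\in(0,1)$ such that, for large $n$,
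\begin{equation}\label{e:ratios}
r_j\ge cn\qquad\text{for }n/4\le j\le n.
\end{equation}

Fix $\delta\in(0,1/2)$ and let $|S|=m$. By passing to the complement we may assume $\delta n\le m\le n/2$. Let $t\le\eta n$, where $\eta\le\delta/2$. A permutation with $|\sigma(S)\setminus S|=t$ is determined by the $2t$ pairs $(x,\sigma(x))$ that enter or leave $S$, together with its two patterns on the remaining points of $S$ and of its complement. Both patterns inherit the constraint. Hence
\[
\PP\big(|\sigma_n(S)\setminus S|=t\big)\le\binom nt^4n^{2t}\,\frac{u_{m-t}\,u_{n-m-t}}{u_n}.
\]
By \eqref{e:ratios}, $u_n\ge(cn)^{2t}u_{n-2t}$. Put $\alpha=\min(\delta,c)/2$. Then
\[
\frac{u_{n-2t}}{u_{m-t}\,u_{n-m-t}}=\prod_{j=0}^{m-t-1}\frac{r_{n-m-t+j}}{r_j}\ge2^{\lfloor\alpha n\rfloor},
\]
because every factor is at least $1$ and each of the first $\lfloor\alpha n\rfloor$ factors is at least $2$. It follows that
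\[
\PP\big(|\sigma_n(S)\setminus S|\le\eta n\big)\le(n+1)\,e^{4nh(\eta)}\,c^{-2\eta n}\,2^{-\lfloor\alpha n\rfloor}.
\]
For small $\eta$ and large $n$, this is at most $e^{-\eta n}$. So \eqref{H3} holds, and Theorem~\ref{t:main} gives \eqref{PD}.\qed

\end{document}
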